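# Sharp Bounds on the Orbital Branching Ratio of a $p$-Wave Feshbach Resonance in an Optical Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the orbital-resolved loss spectrum of a thermal, spin-polarized Fermi gas near a $p$-wave Feshbach resonance in a one-dimensional optical lattice of arbitrary depth. The calculation uses a two-channel model with a decaying dimer, and keeps all Bloch bands and all orders in the Feshbach coupling. For fast dimer decay, the branching ratio $R$ between the $|m_\ell|=1$ and $m_\ell=0$ channels obeys an exact sum rule and the sharp bound $R\ge 1+\eta/\sinh\eta$, where $\eta$ is the on-site vibrational quantum divided by the temperature. Explicit two-sided bounds extend the sum rule to every decay rate. For harmonic wells we prove $e^{-\eta}\le R-1\le\eta/\sinh\eta$ at every decay rate, and both limits are optimal. The splitting of the two in-plane orbitals is exactly independent of lattice depth. These results replace the phenomenological crossover laws recently fitted to $^6$Li spectra by microscopic statements, and indicate that the observed doublet contains a third, displaced line.

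## I. Introduction

A $p$-wave Feshbach resonance has three orbital components. Spin-dependent interactions separate $m_\ell=0$ from $|m_\ell|=1$, so a three-dimensional (3D) gas shows a loss doublet with weights in the ratio $1:2$ [1–3]. An optical lattice singles out a second axis and can change both the weights and the positions of the lines [4].

Yu *et al.* recently followed this change for the 159 G resonance of $^6$Li, with the lattice perpendicular to the magnetic field [5]. Their two-line fits give a branching ratio that falls from $1.94\pm0.25$ to an asymptote of $1.08\pm0.02$ as the depth $s$ increases, while the splitting grows from 7.6 mG to about 9 mG. They described the first trend by a term proportional to $e^{-2\sqrt s}$, attributed to tunneling, and the second by a term proportional to $\sqrt s$. They left open a multichannel theory beyond the quasi-two-dimensional (2D) limit.

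Several ingredients of such a theory exist. Scattering in a harmonic layer was solved in Refs. [6], and loss from its ground level was treated in Refs. [7,8]. Closest to the present work, Maki *et al.* [9] obtained the harmonic-layer $T$ matrix at all energies and applied it to radio-frequency spectroscopy. Their solution includes the orbital along the confined axis, whose threshold lies one vibrational quantum higher and which has been observed in $^{40}$K [10]. Two-body Feshbach scattering has also been solved for atoms moving along lattice tubes [11]. To our knowledge, none of these works determines or bounds the thermal orbital weights in a lattice of layers. The obstacle is that the lattice couples center-of-mass and relative motion [12], so the resonance widths become operators.

Here we avoid diagonalizing these operators. Integration over the magnetic field reduces the problem to the single-particle thermal density matrix, which can be compared with that of one harmonic well. This gives bounds that hold from the 3D gas to isolated layers.

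## II. Model

We set $\hbar=k_B=1$ and $\beta=1/T$. The field is along $z$ and the lattice is along $x$. The axial Hamiltonian of one atom is $h=-\partial_x^2/2m+V(x)$, where $V$ is smooth and periodic and satisfies

$$V''(x)\le m\omega^2 . \tag{1}$$

For $V=sE_R\sin^2(\pi x/d)$ with $E_R=\pi^2/2md^2$, this holds with the usual on-site frequency $\omega=2\sqrt s\,E_R$. We write $\eta=\beta\omega$. Motion in the $y$–$z$ plane is free, so the in-plane center of mass separates.

Let $X$ and $r$ be the axial center-of-mass and relative coordinates, and let $\mathbf q$ be the in-plane relative momentum. The pair and dimer Hamiltonians are

$$H_0=h_1+h_2+q^2/m,\qquad h_M=-\partial_X^2/4m+2V(X).$$

In the standard two-channel model [13], the pair wave function $\Psi$ and the dimer amplitudes $\chi_a(X)$, $a=x,y,z$, obey

$$(E-H_0)\Psi=\sum_aC_a^\dagger\chi_a,\qquad (E-h_M-\nu_a+i\gamma/2)\chi_a=C_a\Psi . \tag{2}$$

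Here $C_a\Psi$ is $g$ times the derivative of $\Psi$ along the relative coordinate $a$ at zero separation. The choice $g^2=12\pi/m^2k_e$ reproduces $k^3\cot\delta_p=-1/V_p-k_ek^2$ in free space. The detunings are

$$\nu_x=\nu_y=\delta\mu\,(B-B_0),\qquad \nu_z=\nu_y-\Delta,\qquad \Delta=\delta\mu\,\delta B_{\rm 3D}.$$

The rate $\gamma>0$ describes the atom–dimer relaxation step of the cascade mechanism [3,8,14]. We take it to be independent of the orbital and of $X$. Incoming pairs follow a Boltzmann distribution over all bands.

The strength of the coupling is measured by

$$\Gamma_0=3\sqrt{\frac\pi2}\,\frac{\omega}{k_el},\qquad l=(m\omega)^{-1/2}. \tag{3}$$

No assumption is made about $\Gamma_0/\gamma$.

## III. Analysis of the loss spectrum

Eliminating $\Psi$ from Eq. (2) produces the self-energies $C_a(E-H_0+i0)^{-1}C_b^\dagger$. These vanish for $a\ne b$, because the integrand is odd in $q_y$ or $q_z$. Call the diagonal ones $\Sigma_a(E)$. An incoming state then generates $\chi_a=G_aC_a\Psi_{\rm in}$, where

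$$G_a(E)=[E-h_M-\nu_a+i\gamma/2-\Sigma_a(E)]^{-1}. \tag{4}$$

It decays at the rate $\gamma\sum_a\|\chi_a\|^2$. Summing over incoming states gives the loss rate through orbital $a$,

$$L_a(B)=\zeta\int\frac{dE}{2\pi}\,e^{-\beta E}\,\gamma\,{\rm Tr}\,[G_a\Gamma_aG_a^\dagger],\qquad \Gamma_a(E)=2\pi C_a\delta(E-H_0)C_a^\dagger . \tag{5}$$

The trace is per lattice site. The density factor $\zeta$ is independent of $a$ and $B$.

The widths follow from the single-particle kernel $\rho_t(x,x')=\langle x|e^{-th}|x'\rangle$. Define

$$c_t(x,x')=\partial_x\partial_{x'}\ln\rho_t(x,x'),\qquad K_a(t)=\int \frac{dE}{2\pi}\,e^{-tE}\,\Gamma_a(E).$$

Appendix A shows that $K_a$ has the kernels

$$K_y=K_z=\frac{3\rho_t(X,X')^2}{2k_et^2},\qquad K_x=\frac tm\,c_t(X,X')\,\frac{3\rho_t(X,X')^2}{2k_et^2}, \tag{6}$$

and that these also determine $\Sigma_a$. Equations (4)–(6) are exact within the model.

We define the branching ratio through the line areas:

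$$A_a=\int dB\,L_a(B),\qquad R=\frac{A_x+A_y}{A_z}. \tag{7}$$

If both branches have the same line shape, as the fits of Ref. [5] assume, this is the ratio defined there.

## IV. Results

### Orbital splitting

Since $K_y=K_z$, we have $\Gamma_y=\Gamma_z$ and $\Sigma_y=\Sigma_z$. Therefore

$$L_z(B)=L_y(B-\delta B_{\rm 3D}) \tag{8}$$

for every depth, temperature and decay rate. The scattering poles are related by the same translation. This consequence of rotational symmetry about $x$ is implicit in the harmonic solutions [6], and it survives tunneling and anharmonicity. In particular $A_y=A_z$, so $R-1=A_x/A_y$.

### Branching ratio at arbitrary depth

Our main result concerns the single-particle quantity

$$w=\frac\beta m\,\frac{\int_0^d\rho_\beta(x,x)^2\,c_\beta(x,x)\,dx}{\int_0^d\rho_\beta(x,x)^2\,dx}. \tag{9}$$

The integrand in the numerator is the curvature of the exchange hole, familiar from the theory of electron localization [15].

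*For every lattice satisfying Eq. (1), and for all $T$, $g$ and $\gamma$,*

$$\frac{w}{1+\Lambda_x/\gamma}\;\le\;R-1\;\le\;w\,(1+\Lambda_y/\gamma) \tag{10}$$

*and*

$$w\ge\frac{\eta}{\sinh\eta}, \tag{11}$$

*where*

$$\Lambda_x=2\Gamma_0\coth^{3/2}\frac\eta2,\qquad \Lambda_y=\frac{2\Gamma_0}{\eta}\coth^{1/2}\frac\eta2 . \tag{12}$$

The proof occupies Appendices B–D. For fast decay, $\gamma\gg\Lambda_{x,y}$, the two sides of Eq. (10) meet and give the sum rule

$$R=1+w\;\ge\;1+\frac{\eta}{\sinh\eta}. \tag{13}$$

No interaction parameter remains. For $V=0$ one has $c_\beta=m/\beta$ and $R=2$.

A harmonic well gives equality in Eq. (11), so the bound is sharp. Tunneling and anharmonicity together can only raise the fast-decay ratio above its isolated-well value. In this regime $R\to1$ requires $\eta\to\infty$, however weak the tunneling.

For a sinusoidal lattice, first-order perturbation theory in $s^{-1/2}$ at fixed $\eta$ gives the approach to the bound (Appendix F):

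$$w\simeq\frac{\eta}{\sinh\eta}\left\{1+\frac{\eta}{4\sqrt s}\left[1+\Big(\coth\eta-\frac1\eta\Big)\coth\frac\eta2+\frac{3}{2\sinh^2\eta}-\frac{3\coth\eta}{2\eta}\right]\right\}. \tag{14}$$

### Harmonic wells at arbitrary decay rate

Equation (10) becomes weak when $\gamma\ll\Gamma_0$. For harmonic wells the dependence on $\gamma$ can be removed altogether (Appendix E).

*For $V=m\omega^2x^2/2$, and for all $T$, $g$ and $\gamma$,*

$$e^{-\eta}\;\le\;R-1\;\le\;\frac{\eta}{\sinh\eta}. \tag{15}$$

*The lower and upper bounds are reached as $\gamma/\Gamma_0\to0$ and $\gamma/\Gamma_0\to\infty$, respectively.*

Since the bounds do not involve $\gamma$, they survive averaging over a cloud in which the density and $\gamma$ vary radially. The single-site estimate $R-1=2/(e^\eta+1)$ of Ref. [5], obtained by counting odd levels, equals neither limit.

### Position of the $p_x$ weight

In a harmonic well the $p_x$ line starts a field $\omega/\delta\mu$ above the $p_y$ line [9,10]. It therefore moves toward the $p_z$ line as the lattice deepens. Two limits show how this affects a two-line analysis.

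First take $\gamma\ll\Gamma_0\ll T,\omega$. With $b=\nu_y-\omega/2$ and $f(b)=\theta(b)e^{-\beta b}$, Appendix E gives

$$\sum_aL_a\propto f(b)+e^{-\eta}f(b-\omega)+f(b-\Delta). \tag{16}$$

At $\omega=\Delta$ this is a perfect doublet with apparent ratio $1/(1+e^{-\eta})<1$, although $R=1+e^{-\eta}$.

Next take $\Gamma_0\ll\gamma\ll T,\omega$. Then $L_a\propto e^{-\beta\nu_a}\Gamma_a(\nu_a)$. The $p_x$ centroid lies above the $p_y$ centroid by

$$-\partial_\beta\ln(\eta/\sinh\eta)=\omega\coth\eta-T .$$

A doublet built from $L_y$ and $L_z$ that matches the total area and centroid of the spectrum has the ratio

$$R_{\rm app}=\frac{1+w(1-\phi)}{1+w\phi},\qquad \phi=\frac{\omega\coth\eta-T}{\Delta},\qquad w=\frac{\eta}{\sinh\eta}. \tag{17}$$

A fraction $\phi$ of the $p_x$ weight is thus assigned to $m_\ell=0$.

### Comparison with $^6$Li

The parameters of Ref. [5] give $\delta\mu=0.112\ \mu{\rm K/mG}$ and $\Delta=0.85\ \mu$K. Over the measured depths, $\Gamma_0$ runs from about 100 to 320 s$^{-1}$. Table I evaluates the formulas above at the depths and temperatures listed there.

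**Table I.** Harmonic-well results at the parameters of Ref. [5]. The row $1+\eta/\sinh\eta$ is also the fast-decay lower bound for the full lattice.

| $s$ | 12.75 | 15.3 | 17 | 25.5 | 34 | 42.5 | 51 | 59.5 |
|---|---|---|---|---|---|---|---|---|
| $\eta$ | 1.906 | 1.795 | 1.542 | 1.500 | 1.755 | 1.333 | 2.054 | 1.238 |
| $1+e^{-\eta}$ | 1.15 | 1.17 | 1.21 | 1.22 | 1.17 | 1.26 | 1.13 | 1.29 |
| $1+\eta/\sinh\eta$ | 1.58 | 1.61 | 1.69 | 1.70 | 1.63 | 1.76 | 1.54 | 1.78 |
| $\omega/\delta\mu$ (mG) | 2.7 | 3.0 | 3.1 | 3.8 | 4.4 | 4.9 | 5.4 | 5.8 |
| $R_{\rm app}$ | 1.33 | 1.33 | 1.39 | 1.34 | 1.23 | 1.30 | 1.10 | 1.27 |

The temperature rises with depth, so $\eta$ shows no upward trend and the $p_x$ weight does not freeze out. The fitted asymptote 1.08 lies below the interval (15) at every listed depth. For $s\ge34$, however, the $p_x$ threshold is closer to the $m_\ell=0$ threshold than to the $p_y$ threshold. True ratios of 1.5–1.8 then correspond to apparent ratios of 1.1–1.3. Equation (17) is not the estimator used in Ref. [5], but it shows that the bias can be as large as the discrepancy.

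Lowest-band tunneling contributes little. If $v$ is the largest group velocity in that band, pairs with both atoms in it contribute at most

$$\frac{\pi^2mv^2}{2T}\,(1+\Lambda_y/\gamma) \tag{18}$$

to $R-1$ (Appendix F). At $s=12.75$, the tight-binding velocity $v=2Jd$ and the quoted tunneling time $2\pi/4J=23.5$ ms give $0.004\,(1+124\ {\rm s}^{-1}/\gamma)$. This is only about 0.05 even for $\gamma=10$ s$^{-1}$, whereas the fitted ratio changes by about 0.86.

By Eq. (8), the observed growth of the splitting cannot be a confinement shift of the $p_y$–$p_z$ separation in this model. It could come from fitting two lines to three, or from a perturbation that distinguishes $y$ from $z$.

One such perturbation is the trapping light, which is known to shift Feshbach resonances and their orbital components [16]. Let the dimer have polarizability anisotropy $\Delta\alpha$, and let $\alpha$ be the atomic polarizability. For light polarized along $z$, the squared projection of the molecular axis on the polarization averages to $3/5$ in $p_z$ and $1/5$ in $p_y$. At an antinode the splitting then grows by $\frac25(\Delta\alpha/\alpha)sE_R/\delta\mu$. The reported splittings, 8.07 mG at $s\approx17$ and 9.17 mG at $s\approx42$, would require $\Delta\alpha/\alpha\approx0.24$. We have not calculated $\Delta\alpha$, so this explanation remains a hypothesis.

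## V. Conclusion and Discussion

We have obtained the orbital-resolved loss spectrum of the two-channel model at arbitrary lattice depth, together with a sum rule and sharp bounds for its branching ratio. Confinement leaves the in-plane doublet rigid. It displaces the axial orbital, whose weight in a deep lattice is controlled by $\omega/T$ and $\gamma/\Gamma_0$.

Three tests follow for $^6$Li.

1. Near $s\approx100$, where $\omega=\Delta$, Eq. (16) predicts an apparent ratio below one for slow decay. The fitted tunneling law excludes this.
2. Adding a nonresonant spin component increases $\gamma$ [14], which gives a way to explore the interval (15) at fixed $\eta$.
3. Rotating the lattice polarization would change a light-induced splitting, but would leave a fitting bias unchanged.

The results assume thermal equilibrium, Boltzmann statistics and a common decay rate. They apply to instantaneous loss rates, and a long hold with large loss may distort the band populations. The decay-independent bound (15) is proved only for harmonic wells. We have not refitted the spectra of Ref. [5], and Eq. (17) does not reproduce the steep fall of their fitted ratio at small $s$. A three-line fit based on Eq. (5) would show whether that feature requires physics outside the model.

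## Appendix A: Widths and self-energies

By Eq. (5), $K_a(t)=C_ae^{-tH_0}C_a^\dagger$. Exchange-symmetric states do not couple to $C_a$, so we may use the unsymmetrized axial kernel

$$P_t(X,r;X',r')=\rho_t\big(X+\tfrac r2,X'+\tfrac{r'}2\big)\,\rho_t\big(X-\tfrac r2,X'-\tfrac{r'}2\big).$$

At $r=r'=0$ define

$$M_y(t)=P_t=\rho_t^2,\qquad M_x(t)=\partial_r\partial_{r'}P_t=\tfrac12\rho_t^2c_t .$$

The in-plane integral $\int d^2q\,e^{-tq^2/m}/(2\pi)^2$ equals $m/4\pi t$. Inserting $q_y^2$ or $q_z^2$ multiplies it by $m/2t$. Hence

$$K_x=\frac{3M_x}{mk_et},\qquad K_y=K_z=\frac{3M_y}{2k_et^2},$$

which is Eq. (6).

The spectral decomposition of $h_1+h_2$ gives $M_a(t)=\int e^{-tE'}d\mu_a(E')$, where $d\mu_a$ is a positive operator-valued measure. Inverting the Laplace transform yields

$$\Gamma_x(E)=\frac{6\pi}{mk_e}\int\theta(E-E')\,d\mu_x(E'),\qquad \Gamma_y(E)=\frac{3\pi}{k_e}\int(E-E')_+\,d\mu_y(E'), \tag{A1}$$

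with $u_+=\max(u,0)$. At fixed total quasimomentum $Q$ these operators are positive and have finite trace, because only finitely many band pairs lie below $E$.

Below threshold, the renormalized self-energy is the finite part of $-\int_0^\infty e^{Et}K_a(t)\,dt$. To identify its divergence, write the pair potential as

$$U(X,r)=V(X+r/2)+V(X-r/2).$$

The difference $U-2V(X)$ is bounded and is $O(r^2)$. Relative paths that start and end at zero have $\langle r^2\rangle=O(t)$. The Feynman–Kac formula therefore gives, in operator norm as $t\to0$,

$$K_a(t)=\frac{3}{4k_e}\sqrt{\frac m\pi}\;t^{-5/2}e^{-th_M}+O(t^{-1/2}).$$

The divergent terms are proportional to $1$ and to $E-h_M$. They are the free-space renormalizations of $V_p$ and $k_e$.

Now split the time integral at any $t_0>0$. The part $t<t_0$ is a real function of $E-h_M$ plus a bounded self-adjoint operator. The remainder continues above threshold as

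$$\int\frac{dE'}{2\pi}\,\frac{e^{-t_0(E'-E)}\,\Gamma_a(E')}{E-E'+i0},$$

which is bounded for almost every $E$. Thus $h_M+\Sigma_a(E)$ is a self-adjoint operator minus $i\Gamma_a(E)/2$. The proof of Eq. (10) uses no other property of the self-adjoint part.

## Appendix B: Field-integrated loss

Fix $a$, $E$ and $Q$, and let ${\rm tr}$ denote the trace in this sector. Write

$$G=[-\nu-H+i(\Gamma+\gamma)/2]^{-1},\qquad S(t)=e^{-iHt-(\Gamma+\gamma)t/2},$$

with $H$ self-adjoint. Then $\|S(t)\|\le e^{-\gamma t/2}$ and $G=-i\int_0^\infty e^{-i\nu t}S(t)\,dt$. By Plancherel's theorem,

$$N\equiv\int\frac{d\nu}{2\pi}\,G\Gamma G^\dagger=\int_0^\infty S\Gamma S^\dagger dt\;\ge0 .$$

The sector contributes $\gamma\,{\rm tr}N$ to the area.

We have the two identities

$$S(t)NS(t)^\dagger=N-\int_0^tS\Gamma S^\dagger dt',\qquad S(t)^\dagger S(t)=1-\int_0^tS^\dagger(\Gamma+\gamma)S\,dt'.$$

Use each of them to differentiate ${\rm tr}(SNS^\dagger)$ and ${\rm tr}[(SNS^\dagger)^2]$ at $t=0$. Equating the results gives

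$${\rm tr}[(\Gamma+\gamma)N]={\rm tr}\,\Gamma,\qquad {\rm tr}[(\Gamma+\gamma)N^2]={\rm tr}[\Gamma N]. \tag{B1}$$

The operator $H$ has dropped out. The first relation implies $\gamma\,{\rm tr}N\le{\rm tr}\,\Gamma$.

For a lower bound, take any real $\lambda$. Expanding the squares and using Eq. (B1),

$$0\le{\rm tr}[\Gamma(N-1+\lambda)^2]+\gamma\,{\rm tr}[(N-\lambda\Gamma/\gamma)^2]=\gamma\,{\rm tr}N-(2\lambda-\lambda^2)\,{\rm tr}\,\Gamma+\frac{\lambda^2}{\gamma}{\rm tr}\,\Gamma^2 .$$

Average over $Q$, integrate with the weight $e^{-\beta E}$, and choose $\lambda=(1+\bar\Gamma_a/\gamma)^{-1}$, where

$$\bar\Gamma_a=\frac{\int e^{-\beta E}\,{\rm Tr}\,\Gamma_a^2\,dE}{\int e^{-\beta E}\,{\rm Tr}\,\Gamma_a\,dE}.$$

The result is

$$\frac{A_a^\infty}{1+\bar\Gamma_a/\gamma}\le A_a\le A_a^\infty,\qquad A_a^\infty=\frac{2\pi\zeta}{\delta\mu}\,{\rm Tr}K_a(\beta). \tag{B2}$$

Equation (6) gives $A_x^\infty/A_y^\infty=w$. Equation (10) therefore follows from $\bar\Gamma_a\le\Lambda_a$, which we prove next.

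## Appendix C: Bounds on the mean widths

For energies $E_1,E_2$ put $\bar E=(E_1+E_2)/2$ and $u=\beta|E_1-E_2|$. Then

$$\int e^{-\beta E}\theta(E-E_1)\theta(E-E_2)\,dE=\frac{e^{-\beta\bar E}e^{-u/2}}{\beta}\le\frac{e^{-\beta\bar E}}{\beta},$$

$$\int e^{-\beta E}(E-E_1)_+(E-E_2)_+\,dE=\frac{e^{-\beta\bar E}(2+u)e^{-u/2}}{\beta^3}\le\frac{2e^{-\beta\bar E}}{\beta^3}.$$

Since ${\rm Tr}[d\mu_a(E_1)\,d\mu_a(E_2)]\ge0$, Eq. (A1) gives

$$\bar\Gamma_x\le\frac{6\pi}{mk_e}\frac{{\rm Tr}[M_x(\beta/2)^2]}{{\rm Tr}M_x(\beta)},\qquad \bar\Gamma_y\le\frac{6\pi}{\beta k_e}\frac{{\rm Tr}[M_y(\beta/2)^2]}{{\rm Tr}M_y(\beta)}. \tag{C1}$$

To bound these ratios, set $t=\beta/2$, fix $X$ and $X'$, and define

$$F_y(r)=P_t(X,r;X',0),\qquad F_x(r)=\partial_{r'}P_t(X,r;X',r')|_{r'=0}.$$

Let $\mathcal K_D(\mathbf r)$ be the heat kernel from $(X',\mathbf 0)$ to $(X,\mathbf r)$ of the operator

$$-\partial_X^2/4m-\nabla_{\mathbf r}^2/m+U(X,|\mathbf r|),\qquad \mathbf r\in\mathbb R^D .$$

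Then $F_y=\mathcal K_1$. The usual correspondence between odd functions on a line and radial functions in three dimensions gives $F_x=2\pi r\,\mathcal K_3$.

The function $\tilde U=m\omega^2r^2/4-U(X,r)$ is even in $r$, and it is convex in $r$ by Eq. (1). It is therefore nondecreasing in $|r|$, and $\tilde U(X,|\mathbf r|)$ is convex on $\mathbb R^D$.

In the Feynman–Kac formula, fix the path $X(\tau)$ and use an oscillator of mass $m/2$ and frequency $\omega$ as the reference for the relative motion. Its paths are $b(\tau)\mathbf r+\boldsymbol\xi(\tau)$, where $b=\sinh\omega\tau/\sinh\omega t$ and $\boldsymbol\xi$ is a centered Gaussian process independent of $\mathbf r$. The dependence on $\mathbf r$ is then

$$e^{-\kappa r^2/2}\,\Big\langle\exp\int_0^t\tilde U\big(X(\tau),|b\mathbf r+\boldsymbol\xi|\big)\,d\tau\Big\rangle,\qquad \kappa=\frac{m\omega}2\coth\frac\eta2 .$$

The average is convex and even in $\mathbf r$, so it is smallest at $\mathbf r=0$. Integrating over the paths $X(\tau)$ gives $\mathcal K_D(\mathbf r)\ge\mathcal K_D(0)e^{-\kappa r^2/2}$. Consequently

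$$\int F_y^2\,dr\ge\sqrt{\frac\pi\kappa}\,F_y(0)^2,\qquad \int F_x^2\,dr\ge\frac{\sqrt\pi}{2\kappa^{3/2}}\,F_x'(0)^2 .$$

Integrate over all $X$ and over $X'$ in one cell. By the semigroup property the left sides become ${\rm Tr}M_a(\beta)$. The squares on the right become ${\rm Tr}[M_a(\beta/2)^2]$. Equation (C1) now gives

$$\bar\Gamma_x\le\frac{12\sqrt\pi\,\kappa^{3/2}}{mk_e}=\Lambda_x,\qquad \bar\Gamma_y\le\frac{6\sqrt{\pi\kappa}}{\beta k_e}=\Lambda_y .$$

This completes the proof of Eq. (10).

## Appendix D: Comparison with a harmonic well

We prove the pointwise inequality

$$c_t(x,x')\ge\frac{m\omega}{\sinh\omega t}. \tag{D1}$$

Inserting it into Eq. (9) gives Eq. (11).

We use the FKG inequality [17] in the following form. If a smooth positive probability density $p$ on $\mathbb R^n$ satisfies $\partial_i\partial_j\ln p\ge0$ for $i\ne j$, then any two square-integrable, coordinatewise nondecreasing functions have nonnegative covariance. The strategy of comparing with a Gaussian through convexity, here and in Appendix C, is in the spirit of Brascamp and Lieb [18].

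The harmonic kernel is

$$\rho_t^\omega(x,x')\propto\exp\left\{-\frac{m\omega\,[(x^2+x'^2)\cosh\omega t-2xx']}{2\sinh\omega t}\right\},$$

and it gives equality in Eq. (D1). It suffices to show that $\partial_x\partial_{x'}\ln(\rho_t/\rho_t^\omega)\ge0$.

Write $V=m\omega^2x^2/2-\varphi$, where $\varphi$ is convex by Eq. (1). Discretize both path integrals into $n$ steps of length $\tau=t/n$, with endpoints $x_0=x$ and $x_n=x'$. Under the harmonic weight,

$$x_j=b_{n-j}\,x+b_j\,x'+\xi_j,\qquad b_j=\frac{\sinh j\vartheta}{\sinh n\vartheta}\ge0,\qquad \cosh\vartheta=1+\frac{\omega^2\tau^2}2 .$$

Here $\xi$ is a centered Gaussian vector whose law does not depend on the endpoints. The ratio of the discretized kernels is

$$Z_n=\langle e^\Phi\rangle,\qquad \Phi=\tau\sum_{j=1}^{n-1}\varphi(x_j).$$

Differentiating twice,

$$\partial_x\partial_{x'}\ln Z_n=\langle\partial_x\partial_{x'}\Phi\rangle_*+{\rm Cov}_*(\partial_x\Phi,\partial_{x'}\Phi),$$

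where the star denotes the Gaussian law reweighted by $e^\Phi/Z_n$.

The first term is nonnegative because $\varphi''\ge0$ and $b_j\ge0$. For the second, both $\partial_x\Phi=\tau\sum_j b_{n-j}\varphi'(x_j)$ and $\partial_{x'}\Phi=\tau\sum_j b_j\varphi'(x_j)$ are nondecreasing in every $\xi_j$ and grow at most linearly. The starred density has Gaussian tails. Its mixed logarithmic derivatives equal $m/\tau$ for neighboring indices and vanish otherwise. The FKG inequality therefore makes the covariance nonnegative.

It follows that the mixed finite difference of $\ln Z_n$ over every rectangle is nonnegative. This property passes to the pointwise limit $Z_n\to\rho_t/\rho_t^\omega$. The limit is smooth, so Eq. (D1) follows.

## Appendix E: Harmonic wells

In a harmonic well the center of mass separates and contributes a common factor to Eq. (5). With $E$ now the relative energy, $\Gamma_a$ and $\Sigma_a$ are scalars, and

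$$L_a\propto\int\frac{dE}{2\pi}\,\frac{e^{-\beta E}\,\gamma\,\Gamma_a}{(E-\nu_a-{\rm Re}\,\Sigma_a)^2+(\gamma+\Gamma_a)^2/4}. \tag{E1}$$

Let $\varepsilon=E/\omega-1/2$. Integration over $\nu_a$ gives, after dropping a common factor,

$$A_a=\int_0^\infty e^{-\eta\varepsilon}F(\Gamma_a)\,d\varepsilon,\qquad F(u)=\frac{\gamma u}{\gamma+u}.$$

The function $F$ is increasing and concave, with $F(0)=0$.

Put $a_j=4^{-j}\binom{2j}{j}$. The relative oscillator states satisfy

$$|\psi_{2j}(0)|^2=a_j\sqrt{m\omega/2\pi},\qquad |\psi_{2j+1}'(0)|^2=(2j+1)\,a_j\,m\omega\sqrt{m\omega/2\pi}.$$

Equation (A1) then gives the sums that also appear in Ref. [9]:

$$\Gamma_y=\Gamma_0\sum_{j\ge0}a_j(\varepsilon-2j)_+,\qquad \Gamma_x=2\Gamma_0\sum_{j\ge0}(2j+1)\,a_j\,\theta(\varepsilon-2j-1).$$

The key observation is that one sequence controls both widths:

$$u_n\equiv2\Gamma_0\sum_{j<n}(n-j)\,a_j=2\Gamma_0\sum_{j<n}(2j+1)\,a_j .$$

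Indeed, $\sum_j a_jz^j=(1-z)^{-1/2}$ and $\sum_j(2j+1)a_jz^j=(1-z)^{-3/2}$, so both sides have the generating function $2\Gamma_0z(1-z)^{-5/2}$. Thus $\Gamma_x=u_n$ on $2n-1<\varepsilon<2n+1$, while $\Gamma_y$ interpolates linearly between the points $(2n,u_n)$.

With $Y=\sum_{n\ge1}F(u_n)e^{-2n\eta}$, the staircase form of $\Gamma_x$ gives

$$A_x=2Y\,\frac{\sinh\eta}{\eta}.$$

By concavity, $F(\Gamma_y)$ lies above the linear interpolation of the values $F(u_n)$. Hence

$$A_y\ge Y\int_{-2}^2\Big(1-\frac{|u|}2\Big)e^{-\eta u}du=2Y\,\frac{\sinh^2\eta}{\eta^2}.$$

By monotonicity, $F(\Gamma_y)\le F(u_n)$ on $2n-2<\varepsilon<2n$. Hence

$$A_y\le2Y\,e^{\eta}\,\frac{\sinh\eta}{\eta}.$$

These three relations prove Eq. (15). As $\gamma\to\infty$, $F$ becomes linear and the first inequality becomes an equality. As $\gamma\to0$, $F(u)/\gamma\to1$ for every $u>0$ and the second becomes an equality.

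When $\gamma,\Gamma_0\ll T,\omega$, the Lorentzian in Eq. (E1) is narrow. Away from thresholds, $L_a\propto e^{-\beta\nu_a}F(\Gamma_a(\nu_a))$. The two limits of $F$ give Eq. (16) and the line shape used for Eq. (17).

## Appendix F: Anharmonicity and lowest-band tunneling

*Derivation of Eq. (14).* The quartic term of the sinusoidal lattice changes the pair potential by

$$\delta U=-\frac{m^2\omega^2E_R}{3}\Big(2X^4+3X^2r^2+\frac{r^4}8\Big).$$

By Appendix C, ${\rm Tr}M_x(\beta)$ and ${\rm Tr}M_y(\beta)$ are path integrals with $D=3$ and $D=1$ relative dimensions. In the harmonic reference, $X$ and $\mathbf r$ are independent Gaussians. Their moments are

$$\langle X^2\rangle=\frac{\coth(\eta/2)}{4m\omega},\qquad \langle r^2\rangle=D\sigma^2,\qquad \langle r^4\rangle=D(D+2)\sigma^4,$$

where

$$\sigma^2(\tau)=\frac{\cosh\eta-\cosh(2\omega\tau-\eta)}{m\omega\sinh\eta}.$$

Subtracting the first-order corrections for $D=3$ and $D=1$ gives

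$$\delta\ln w=\frac{m^2\omega^2E_R}3\int_0^\beta\Big(6\langle X^2\rangle\sigma^2+\frac32\sigma^4\Big)d\tau .$$

Evaluating the integral and using $\beta E_R=\eta/2\sqrt s$ yields Eq. (14).

*Derivation of Eq. (18).* Normalize the Bloch functions so that $|\psi_i|^2$ has cell average one, and let $p_i$ be their normalized thermal weights. Lagrange's identity turns Eq. (9) into

$$w=\frac{\beta}{2m}\,\frac{\sum_{ij}p_ip_j\,\overline{|W_{ij}|^2}}{\overline{\big(\sum_ip_i|\psi_i|^2\big)^2}},\qquad W_{ij}=\psi_i\psi_j'-\psi_i'\psi_j ,$$

where bars denote cell averages. The denominator is at least one.

Take two lowest-band states $k,k'$ with energies $\epsilon_k,\epsilon_{k'}$. Let $Q=k+k'$, reduced to $|Q|\le\pi/d$. The Schrödinger equation and Bloch's theorem give

$$W'=2m(\epsilon_k-\epsilon_{k'})\psi_k\psi_{k'},\qquad W(x+d)=e^{iQd}W(x).$$

Integrate the first relation over one period. Since $\epsilon_{k'}=\epsilon_{k-Q}$,

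$$2|\sin(Qd/2)|\,|W(x)|\le2md\,|\epsilon_k-\epsilon_{k-Q}|\le2md\,v|Q| .$$

With $|\sin(Qd/2)|\ge|Q|d/\pi$, this gives $|W|\le\pi mv$ for $Q\ne0$. These pairs therefore contribute at most $\pi^2mv^2/2T$ to $w$.

At finite $\gamma$, the bound $\|S(t)\|\le e^{-\gamma t/2}$ of Appendix B shows that no incoming state contributes more area than it does for $\gamma\to\infty$. Combining this with $A_y\ge A_y^\infty/(1+\Lambda_y/\gamma)$ proves Eq. (18).
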